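\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\geo}{\mathrm{geo}}

\title{Galois realizations of the groups $G_2(p^2)$\\ and a rigid triple of type $(5,5,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

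\begin{document}
\maketitle

\begin{abstract}
The simple groups $G_2(p)$, $p\geq 5$, have been known to be Galois groups over $\QQ$ since the 1980s. We treat the groups $G_2(p^2)$ and show that they occur regularly over $\QQ(t)$ for all primes $p\geq 7$ with $p\equiv\pm2 \bmod 5$. These realizations have the GAR property, and they extend to regular realizations of the corresponding $p$-adic groups.

The proof rests on the fact that a certain variety of triples of elements of orders $5,5,2$ in the algebraic group $G_2$ consists of exactly two orbits. The triples of one orbit centralize an involution. Those of the other orbit generate $G_2(p^2)$.
\end{abstract}

\section*{Introduction}

A finite or profinite group \emph{occurs regularly over $\QQ(t)$} if it is the group of a Galois extension $N/\QQ(t)$ in which $\QQ$ is algebraically closed. A finite group with this property is a Galois group over every number field, by Hilbert's irreducibility theorem. The inverse Galois problem asks for such realizations of all finite groups, and the simple groups are its basic case.

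For simple groups of exceptional Lie type, the known infinite families of regular realizations concern prime fields. The groups $G_2(p)$, $p\geq5$, were realized by Feit and Fong \cite{FF} and Thompson \cite{Th}. Dettweiler and Reiter \cite{DR} used the middle convolution to construct $p$-adic representations and motives of type $G_2$. The groups $E_8(p)$ and $F_4(p)$ in good characteristic were obtained by Yun \cite{Yun}, Guralnick and Malle \cite{GM}, and Guralnick, L\"ubeck and Yu \cite{GLY}. See \cite{MM} for further results.

Over larger finite fields there is an additional difficulty. To force a rigid triple to generate a group over $\FF_{p^2}$, one uses irrational conjugacy classes. In general this also enlarges the field of definition of the cover, so that one obtains realizations over abelian number fields only. By automorphic methods, Khare, Larsen and Savin \cite{KLS} proved that for each $p$ the group $G_2(p^k)$ is a Galois group over $\QQ$ for infinitely many $k$. Their method does not determine $k$ and does not give regular extensions. To our knowledge, there was no $k>1$ for which $G_2(p^k)$ was known to be a Galois group over $\QQ$ for infinitely many $p$. We prove the following result, see Thm.~\ref{thmreal}:

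\medskip\noindent\textbf{Theorem I.} \emph{Let $p\geq 7$ be a prime with $p\equiv\pm2\bmod 5$. Then $G_2(p^2)$ occurs regularly over $\QQ(t)$. The extension can be chosen to have the three branch points $\sqrt5,\,-\sqrt5,\,\infty$, with ramification indices $5,5,2$.}

\medskip
The symmetry of the branch points gives more, see Cor.~\ref{corgar}:

\medskip\noindent\textbf{Theorem II.} \emph{For the same primes, $G_2(p^2)$ has a GAR-realization over $\QQ$. In particular, $\Aut(G_2(p^2))$ occurs regularly over $\QQ(t)$, and every finite embedding problem over $\QQ$ whose kernel is a direct power of $G_2(p^2)$ has a proper solution.}

\medskip
The realization is also the first layer of a tower, see Thm.~\ref{thmadic}:

\medskip\noindent\textbf{Theorem III.} \emph{For the same primes, let $\OO=\ZZ_p[\sqrt5]$. Then the profinite group $G_2(\OO)$ occurs regularly over $\QQ(t)$.}

\medskip
The proof of Thm.~I runs as follows. We take a class $C_1$ of elements of order $5$ in the algebraic group $G_2$, the class $C_2$ of their squares, and the class $C_3$ of involutions. The dimensions $10,10,8$ of these classes add up to $2\dim G_2$. Since $2$ and $5$ are coprime, no triple in $C_1\times C_2\times C_3$ with product one lies in a proper parabolic subgroup. For the same reason, almost all of the character sum which counts these triples over $\FF_q$ cancels as $q\to\infty$. Only the characters of degree $1$ and $q^3+1$ remain, so there are two orbits of triples. We locate one of them in the centralizer of an involution and show that the other one generates $G_2(p^2)$. Finally, the absolute Galois group of $\QQ$ permutes $C_1,C_2$ in the same way as $\pm\sqrt5$, which gives the descent to $\QQ$.

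Several ingredients come from earlier work. Conjugate branch points for a pair of classes of order $5$ were used by Feit \cite{Feit} for $\PSL_2(p^2)$ and by Hoyden-Siedersleben \cite{HS} for the Janko group $J_1\leq G_2(11)$. Triples of type $(2,5,5)$ in $G_2$ were studied by Liebeck, Litterick and Marion \cite{LLM} in characteristic $5$, where they never generate a group $G_2(5^n)$; see also \cite{CL}. The method of counting orbits of an algebraic group through the asymptotics of structure constants is taken from \cite{LLM} and \cite{GM}.

For $p\equiv\pm1\bmod 5$ our triples are conjugate into $G_2(p)$. Thus we obtain no result on $G_2(p^2)$ for these primes, nor for $p\leq5$.

\section{Preliminaries}

This section fixes the notation and lists the standard facts that we need. Throughout, $p\geq7$ is a prime and $k$ is an algebraic closure of $\FF_p$.

\subsection{The group $G_2$.}\label{secgroup}

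Let $G=G_2(k)$. For the facts in this subsection see \cite{MT} and \cite{SV}. The group $G$ consists of the automorphisms of a $7$-dimensional space $V$ which preserve a non-degenerate quadratic form and a certain alternating trilinear form $f$. For every power $q$ of $p$, both $V$ and the Lie algebra of $G$ are irreducible under $G_2(q)$. The elements of a long root group act on $V$ as $1+ce$, where $c$ is a scalar and $e^2=0$.

The long root groups generate a subgroup $\SL_3$, which has index $2$ in its normalizer. Its diagonal torus
$$T=\{(t_1,t_2,t_3)\mid t_1t_2t_3=1\}$$
is a maximal torus of $G$. If $\epsilon_i$ denotes the $i$-th coordinate, then the short roots are the $\pm\epsilon_i$ and the long roots are the $\epsilon_i-\epsilon_j$. The weights of $V$ are $0$ and the short roots. The Weyl group $W=S_3\times\{\pm1\}$ acts by permutation and inversion of the coordinates. Elements of $T$ which are conjugate in $G$ are conjugate under $W$. Centralizers of semisimple elements are connected. The Levi factors of both maximal parabolic subgroups are isomorphic to $\GL_2$.

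For $a\in k^\times$ put $s(a):=(a^2,a^{-1},a^{-1})$. Fix a primitive fifth root of unity $\zeta\in k$ and set
$$s_1:=s(\zeta),\qquad s_2:=s(\zeta^2),\qquad s_3:=s(-1).$$
Let $C_i$ be the class of $s_i$ in $G$. The only roots which are trivial on $s_1$ or on $s_2$ are $\pm(\epsilon_2-\epsilon_3)$. So these two elements have centralizer $\GL_2$. The class $C_3$ contains all involutions of $G$, and
$$H:=C_G(s_3)=(\SL_2\times\SL_2)/\langle(-1,-1)\rangle,$$
where the two factors belong to the roots $\epsilon_2-\epsilon_3$ and $\epsilon_1$. Hence
$$\dim C_1=\dim C_2=10,\qquad \dim C_3=8.$$
Since $s(a)$ is conjugate to $s(a^{-1})$, we have for $m$ prime to $10$
\begin{equation}\label{eqpowers}
(C_1^m,C_2^m,C_3^m)=\begin{cases}(C_1,C_2,C_3)&\text{if } m\equiv\pm1\bmod5,\\ (C_2,C_1,C_3)&\text{if } m\equiv\pm2\bmod5.\end{cases}
\end{equation}
The eigenvalues of $s(a)$ on $V$ are $1,a,a,a^{-1},a^{-1},a^2,a^{-2}$. In particular $C_1\neq C_2$.

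\subsection{Pairs of $2\times2$ matrices.}

\begin{lem}\label{lempairs}
\begin{enumerate}
\item[(i)] There are no $x,y\in\GL_2(k)$ with $x^5=y^5=1$ such that $xy$ has order $2$.
\item[(ii)] Let $D,D'$ be classes of elements of order $5$ in $\SL_2(k)$. Up to simultaneous conjugation, there is exactly one pair $(x,y)\in D\times D'$ with $(xy)^2=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The order of $\det(xy)$ divides $2$ and $5$. So $xy$ is an involution in $\SL_2(k)$, that is, $xy=-1$. But then $x=-y^{-1}$ has even order.

(ii) The condition says that $xy$ has trace zero. Then $x$ and $y$ have no common eigenvector, because the eigenvalues of $xy$ have order $4$. Fix eigenvalues $\alpha$ for $D$ and $\beta$ for $D'$. In a basis consisting of suitably scaled eigenvectors of $x$ and of $y$, we get
$$x=\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad y=\begin{pmatrix}\beta&0\\c&\beta^{-1}\end{pmatrix}.$$
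The trace $\alpha\beta+\alpha^{-1}\beta^{-1}+c$ of $xy$ vanishes for exactly one value of $c$.
\end{proof}

\subsection{Characters of $G_2(q)$.}\label{secchar}

Let $q\equiv1\bmod60$ be a power of $p$ and let $F$ be the $q$-Frobenius map, so that $G^F=G_2(q)$ and $s_1,s_2,s_3\in T^F$. All implied constants are independent of $q$. We use the following parts of Deligne--Lusztig theory, see \cite{DL}, \cite{Ca} and \cite[Chap.~12--14]{DM}.

\medskip\noindent\textbf{(C1)} If $s\in G^F$ is semisimple with centralizer $C$ and if $\chi$ is an irreducible character of $G^F$, then $\chi(s)=O(|C^F|_p)$.

Indeed, by \cite[7.6]{DL} one has $\chi(s)=|C^F|_p^{-1}\sum_{S,\theta}\pm\theta(s)\langle\chi,R_S^G(\theta)\rangle$. Here $S$ runs through the $|C^F|_p^2$ maximal tori of $C$ which are $F$-stable. For each $S$, at most $|W|$ characters $\theta$ contribute, with multiplicities bounded by $|W|^{1/2}$.

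\medskip\noindent\textbf{(C2)} Let $M\neq G$ be an $F$-stable Levi factor of some parabolic subgroup, where the latter need not be $F$-stable. Thus $M$ is a maximal torus or a form of $\GL_2$. Let $\lambda$ be a character of $M^F/[M,M]^F$ and let $s\in G^F$ be semisimple. Then
$$R_M^G(\lambda)(s)=\sum_{s'}c(s')\lambda(s'),\qquad c(s')=\varepsilon_{C_G(s')}\,\varepsilon_{C_M(s')}\,|C_G(s')^F:C_M(s')^F|_{p'}.$$
Here $\varepsilon_L$ is $-1$ raised to the $\FF_q$-rank of $L$. The element $s'$ runs through representatives of the classes of $M^F$ contained in the class of $s$; there are at most $|W|$ of these.

\medskip\noindent\textbf{(C3)} The irreducible characters correspond to the pairs $(t,\psi)$, where $t$ is a semisimple element of the dual group $G^{*F}\cong G_2(q)$, taken up to conjugacy, and $\psi$ is a unipotent character of its centralizer. The degree is $|G^{*F}:C_{G^*}(t)^F|_{p'}\,\psi(1)$. This gives the following list:
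$$\begin{array}{|c|c|l|}\hline
\text{type of }C_{G^*}(t)&\text{classes of }t&\text{degrees}\\ \hline
G_2&1&1,\ \ \text{eight of order } q^5,\ \ q^6\\
A_2&1&(q^3+1)\cdot(1,\ q^2+q,\ q^3)\\
A_1\times A_1&1&(q^4+q^2+1)\cdot(1,\ q,\ q,\ q^2)\\
A_1&O(q)&\text{one of order }q^5,\ \text{one of order }q^6\\
\text{torus}&O(q^2)&\text{one of order }q^6\\ \hline
\end{array}$$
In the last two rows, $M^*=C_{G^*}(t)$ is dual to a group $M$ as in (C2). Duality gives a bijection $t\mapsto\lambda_t$ from $Z(M^*)^F$ to the set of characters of $M^F/[M,M]^F$, and the character belonging to $(t,1)$ is $\pm R_M^G(\lambda_t)$.

\medskip\noindent\textbf{(C4)} In the second and third row, $t$ has order $3$ and $2$, respectively, and can be taken in the split torus. Let $W_t\leq W$ be the Weyl group of its centralizer. The character belonging to $(t,1)$ is
$$\frac1{|W_t|}\sum_{w\in W_t}R_{T_w}^G(\theta_w),$$
where $T_w$ is the torus of type $w$ and $\theta_w$ is a character of $T_w^F$ of the same order as $t$. We call this character $\chi_3$ or $\chi_2$, according to the order of $t$. For $\chi_3$, the centralizer of $t$ belongs to the long roots of $G^*$, so $W_t\cong S_3$ is generated by the reflections in the \emph{short} roots of $G$. For $\chi_2$ one has $W_t=\{1,-1,r,-r\}$ with a reflection $r$.

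\section{The variety of triples}

In this section we determine the orbits of $G$, acting by simultaneous conjugation, on
$$X:=\{(x,y,z)\in C_1\times C_2\times C_3\mid xyz=1\}.$$

\subsection{Triples in subgroups of maximal rank.}

\begin{prop}\label{propnopar}
No triple of $X$ lies in a proper parabolic subgroup of $G$ or in the normalizer of a conjugate of $\SL_3$. The centralizer of every triple of $X$ is finite.
\end{prop}

\begin{proof}
Suppose that $(x,y,z)$ lies in a maximal parabolic subgroup. As $p$ is odd, the image of $z$ in the reductive quotient $\GL_2$ has order $2$. This contradicts Lemma~\ref{lempairs}~(i).

Suppose that the triple normalizes $\SL_3$. Then $x$ and $y$ lie in $\SL_3$, since they have odd order. Every $W$-conjugate of $s(a)$ has two equal coordinates. Hence $x$ and $y$ both have a two-dimensional eigenspace in $k^3$, and so they have a common eigenvector. The triple thus lies in a parabolic subgroup of $\SL_3$ with reductive quotient $\GL_2$, which gives the same contradiction.

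An infinite centralizer would contain a non-trivial torus or a non-trivial unipotent element. The centralizer of either lies in a proper parabolic subgroup, in the second case by the theorem of Borel and Tits \cite[Chap.~17]{MT}.
\end{proof}

\begin{prop}\label{propH}
The triples of $X$ which centralize an involution form exactly one $G$-orbit.
\end{prop}

\begin{proof}
All involutions are conjugate. So it suffices to show that the triples of $X$ which lie in $H$ form exactly one $H$-orbit.

Let $(x,y,z)$ be such a triple. Let $(x_1,x_2)$ and $(y_1,y_2)$ be the unique lifts of order $5$ of $x$ and $y$ to $\SL_2\times\SL_2$. The square of $(x_1y_1,x_2y_2)$ is $(1,1)$ or $(-1,-1)$. In the first case $x_i=\pm y_i^{-1}$, and the sign is $+$ because the orders are odd. This gives $xy=1$, which is false. Hence
$$(x_1y_1)^2=(x_2y_2)^2=-1.$$
In particular, none of $x_1,x_2,y_1,y_2$ is trivial.

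So $x$ is conjugate in $H$ to an element of $T$ on which the roots of $H$ are non-trivial. Among the six $W$-conjugates of $s(a)$, where $a$ has order $5$, this condition singles out
\begin{equation}\label{eqfour}
(a^{-1},a^2,a^{-1})^{\pm1}\quad\text{and}\quad(a^{-1},a^{-1},a^2)^{\pm1}.
\end{equation}
These four elements form one orbit under the Weyl group $\langle(2\,3),-1\rangle$ of $H$. Therefore the class of $x$ in $H$ is uniquely determined, and so are the classes of $x_1$ and $x_2$. The same holds for $y$. Uniqueness now follows from Lemma~\ref{lempairs}~(ii), applied to each factor.

Conversely, consider the classes in $H$ given by \eqref{eqfour} for $a=\zeta$ and $a=\zeta^2$. Their lifts of order $5$ have non-trivial components. The same lemma yields $x,y$ in these classes with $(x_iy_i)^2=-1$ for $i=1,2$. Then $xy$ is an involution.
\end{proof}

We denote the orbit of Prop.~\ref{propH} by $X_0$.

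\subsection{The character sum.}

Let $q\equiv1\bmod 60$ be as in Section~\ref{secchar}. For a virtual character $\chi$ of $G^F$ with $\chi(1)\neq0$, put
$$\tau(\chi):=\frac{\chi(s_1)\chi(s_2)\chi(s_3)}{\chi(1)}=\tau(-\chi).$$
If $\chi$ is irreducible or of the form $R_M^G(\lambda)$, then (C1) and (C2) give
\begin{equation}\label{eqbound}
\chi(s_1),\ \chi(s_2)=O(q),\qquad\chi(s_3)=O(q^2),\qquad\tau(\chi)=O(q^4/|\chi(1)|).
\end{equation}

\begin{lem}\label{lemsmall}
One has $\chi_3(s_i)=q+1$ for $i=1,2,3$, and $\chi_2(s_3)=2q+1$. Consequently,
$$\tau(\chi_3)=1+O(q^{-1})\quad\text{and}\quad\tau(\chi_2)=O(q^{-1}).$$
\end{lem}

\begin{proof}
Identify $T_w^F$ with $T^{wF}$, a group of order $\det(q-w)$. The map $F$ fixes each element of the orbit $Ws_i$, and $C_G(s_i)$ is split. So (C2) reads
$$R_{T_w}^G(\theta_w)(s_i)=\det(w)\,\frac{|C_G(s_i)^F|_{p'}}{\det(q-w)}\sum_{s'\in Ws_i,\ ws'=s'}\theta_w(s').$$
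Here $|C_G(s_i)^F|_{p'}$ equals $(q-1)(q^2-1)$ for $i=1,2$ and $(q^2-1)^2$ for $i=3$.

For $\chi_3$, the characters $\theta_w$ have order $3$, so all values $\theta_w(s')$ are $1$. If $i=1,2$, then $Ws_i$ has six elements, and their stabilizers are generated by reflections in long roots. Thus only $w=1$ contributes, and $\chi_3(s_i)=\frac16\cdot6(q+1)$. The orbit $Ws_3$ consists of the three involutions of $T$. A reflection fixes one of them and an element of order $3$ fixes none. Hence
$$\chi_3(s_3)=\tfrac16\bigl(3(q+1)^2-3(q^2-1)\bigr)=q+1.$$

For $\chi_2$, the characters $\theta_w$ have order $2$. Recall that $q\equiv1\bmod4$.
\begin{itemize}
\item If $w=1$, then the three involutions are squares in $T^F$, and the sum over $s'$ is $3$.
\item If $w=-1$, then $T^{wF}\cong(\ZZ/(q+1))^2$ has a Sylow $2$-subgroup of order $4$, on which $\theta_w$ is non-trivial. So the sum is $-1$.
\item If $w$ is a reflection, then $T^{wF}$ has order $q^2-1$ and contains a single involution. This involution is therefore a square, and the sum is $1$.
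\end{itemize}
Altogether,
$$\chi_2(s_3)=\tfrac14\bigl(3(q+1)^2-(q-1)^2-2(q^2-1)\bigr)=2q+1.$$
The last claim follows from \eqref{eqbound} and from the degrees $\chi_3(1)=q^3+1$ and $\chi_2(1)=q^4+q^2+1$.
\end{proof}

\begin{lem}\label{lemfamily}
Let $M$ be as in \textup{(C2)}, with dual group $M^*$. Let $\chi$ run through the characters belonging to the pairs $(t,1)$ with $C_{G^*}(t)=M^*$. Then $\sum_\chi\tau(\chi)=O(q^{-1})$.
\end{lem}

\begin{proof}
Let $d:=\dim Z(M)\in\{1,2\}$. The abelian group $A:=M^F/[M,M]^F$ has $O(q^d)$ elements. The degree of $R_M^G(\lambda)$ does not depend on $\lambda$ and is of order $q^{4+d}$.

Each character in the sum is obtained from the same number of elements $t\in Z(M^*)^F$, namely $|N_{G^*}(M^*)^F:M^{*F}|$. Only $O(q^{d-1})$ elements of $Z(M^*)^F$ have a centralizer larger than $M^*$. For each of them, $\tau(R_M^G(\lambda_t))=O(q^{-d})$ by \eqref{eqbound}. It therefore suffices to estimate the sum of $\tau(R_M^G(\lambda))$ over \emph{all} characters $\lambda$ of $A$. By (C2) and orthogonality, this sum equals
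\begin{equation}\label{eqfamily}
\frac{|A|}{R_M^G(1)(1)}\ \sum c(s_1')\,c(s_2')\,c(s_3').
\end{equation}
Here $s_i'$ runs through the representatives attached to $s_i$ in (C2), subject to the condition $s_1's_2's_3'\in[M,M]$.

Under this condition, the order of the image of $s_3'$ in $A$ divides $2$ and $5$. So $s_3'\in[M,M]$. If $M$ is a torus, this is impossible and \eqref{eqfamily} vanishes. Otherwise $[M,M]\cong\SL_2$, and the involution $s_3'$ is central in $M$. Then $|c(s_3')|=|C_G(s_3')^F:M^F|_{p'}=O(q)$. Since also $c(s_1'),c(s_2')=O(q)$, the expression \eqref{eqfamily} is $O(q^{-4}\cdot q^3)$.
\end{proof}

\begin{prop}\label{propcount}
For powers $q\equiv1\bmod60$ of $p$ one has
$$|X^F|/|G^F|=2+O(q^{-1}).$$
\end{prop}

\begin{proof}
The centralizers of the $s_i$ are connected, so $C_i^F$ is a single class of $G^F$. By the formula of Frobenius,
$$\frac{|X^F|}{|G^F|}=\frac{|C_1^F|\,|C_2^F|\,|C_3^F|}{|G^F|^2}\ \sum_{\chi\ \text{irreducible}}\tau(\chi).$$
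The first factor is $1+O(q^{-1})$, because $10+10+8=2\cdot14$.

We go through the list (C3). The trivial character contributes $1$. By Lemma~\ref{lemsmall}, the characters $\chi_3$ and $\chi_2$ together contribute $1+O(q^{-1})$. The other characters of the first three rows are bounded in number and have degree of order at least $q^5$. The fourth row contains $O(q)$ characters with $\psi\neq1$, of degree of order $q^6$. By \eqref{eqbound}, both sets contribute $O(q^{-1})$. The remaining characters are covered by Lemma~\ref{lemfamily}, since the number of classes of groups $M$ is bounded.
\end{proof}

\subsection{The two orbits.}

\begin{thm}\label{thmorbits}
The set $X$ is the union of exactly two $G$-orbits $X_0$ and $X_1$.
\end{thm}

\begin{proof}
Let $F$ be the Frobenius map for any power of $p$, and let $Y\subseteq X$ be an $F$-stable orbit. By Lang's theorem, $Y$ contains an $F$-fixed point. Its stabilizer $B$ is finite by Prop.~\ref{propnopar}. The $G^F$-orbits on $Y^F$ correspond to the $F$-conjugacy classes of $B$, and their stabilizers are isomorphic to the corresponding $F$-centralizers \cite[Chap.~21]{MT}. The reciprocals of the orders of these centralizers add up to $1$. Hence
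\begin{equation}\label{eqlang}
|Y^F|=|G^F|.
\end{equation}

So the quotient in Prop.~\ref{propcount} is the number of $F$-stable orbits, and this number is $2$ for all large $q\equiv1\bmod60$. Any finitely many orbits are $F$-stable for suitable, arbitrarily large such $q$. The claim follows.
\end{proof}

\section{Galois realizations}

From now on we assume that $p\equiv\pm2\bmod5$, and we write $\Gamma:=G_2(p^2)$. The sets $C_i\cap\Gamma$ are conjugacy classes of $\Gamma$, because $C_i$ is stable under the $p^2$-Frobenius map by \eqref{eqpowers} and the centralizers are connected.

\subsection{Generation and rigidity.}

We need the following special case of the classification of maximal subgroups by Kleidman \cite[Thm.~A]{Kl}, see also Aschbacher \cite{As}.

\begin{prop}\label{propmax}
Every maximal subgroup of $\Gamma$ is of one of the following kinds:
\begin{enumerate}
\item[(a)] a parabolic subgroup;
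\item[(b)] a group $\SL_3(p^2).2$ or $\SU_3(p^2).2$, normalizing a $G$-conjugate of $\SL_3$;
\item[(c)] the centralizer of an involution;
\item[(d)] a group isomorphic to $G_2(p)$ or to $\PSL_2(13)$;
\item[(e)] a group isomorphic to $\PGL_2(p^2)$.
\end{enumerate}
\end{prop}

Case (e) cannot be excluded by looking at the classes $C_i$ alone. It is handled by the next lemma.

\begin{lem}\label{lempgl}
If a triple of $X$ lies in a subgroup isomorphic to $\PGL_2(p^2)$, then it belongs to $X_0$.
\end{lem}

\begin{proof}
View $x$ and $y$ as elements of $\PGL_2(k)=\PSL_2(k)$. This group has two classes of elements of order $5$, interchanged by squaring. The elements of order $5$ of $\PGL_2(p^2)$ lie in split tori, so they are conjugate in $\PGL_2(p^2)$ if they are conjugate over $k$. As $C_1\neq C_2$, it follows that $x$ and $y$ lie in different classes of $\PGL_2(k)$.

The product of their lifts of order $5$ to $\SL_2(k)$ has square $-1$. By Lemma~\ref{lempairs}~(ii), the pair $(x,y)$ is determined up to conjugacy by the class of $x$. Now the icosahedral group $A_5\leq\PGL_2(k)$ contains such a pair for either class. Indeed, $(1\,2\,3\,4\,5)$ and its product with $(1\,3)(2\,4)$ are $5$-cycles which are not conjugate in $A_5$, and one may apply an outer automorphism. Hence $\langle x,y\rangle\cong A_5$.

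Since $p\geq7$, the module $V$ is semisimple for this group. The irreducible modules of $A_5$ have dimensions $1,3,3,4,5$. An element of order $5$ has no non-zero fixed vector in the module of dimension $4$, and it has a fixed line in each of the others. The fixed space of $x$ on $V$ is a line. Therefore $V=V_3\oplus V_4$ with irreducible summands of dimensions $3$ and $4$.

Let $j$ act as $1$ on $V_3$ and as $-1$ on $V_4$. The two summands are orthogonal, so $j$ preserves the quadratic form. The modules
$$\Lambda^2V_3^*\otimes V_4^*\cong V_3\otimes V_4^*\quad\text{and}\quad\Lambda^3V_4^*\cong V_4$$
have no invariants under $A_5$. So the components of $f$ on which $j$ acts as $-1$ vanish. Thus $j$ is an involution in $G$ which commutes with $x$ and $y$.
\end{proof}

A triple of conjugacy classes of a finite group with trivial center is called \emph{rigid} if the generating triples with product one in these classes form exactly one orbit under conjugation.

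\begin{thm}\label{thmrigid}
The triple $(C_1\cap\Gamma,\,C_2\cap\Gamma,\,C_3\cap\Gamma)$ is rigid.
\end{thm}

\begin{proof}
Let $F$ be the $p^2$-Frobenius map. It preserves $X$ and $X_0$, hence also $X_1$. By \eqref{eqlang}, the set $X_1^F$ has $|\Gamma|$ elements.

Suppose that a triple of $X_1^F$ lies in a maximal subgroup of $\Gamma$. Cases (a) and (b) of Prop.~\ref{propmax} are excluded by Prop.~\ref{propnopar}, case (c) by Prop.~\ref{propH}, and case (e) by Lemma~\ref{lempgl}. In case (d), the orders $p^6(p^2-1)(p^6-1)$ and $1092$ are prime to $5$, because $p^2\equiv-1\bmod5$.

So every triple of $X_1^F$ generates $\Gamma$. Hence $\Gamma$ acts freely on $X_1^F$, and therefore transitively. A triple of $X_0$ does not generate $\Gamma$, because it is reducible on $V$.
\end{proof}

\begin{rem}
The centralizers of $s_1,s_2,s_3$ in $\GL(V)$ have dimensions $11,11,25$. Their sum is $47$, whereas rigidity in $\GL_7$ would require $51$. So, unlike the triples of \cite{DR}, our triple is not produced by Katz' algorithm for rigid local systems.
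\end{rem}

\subsection{The descent to $\QQ$.}

Let $P_1=\sqrt5$, $P_2=-\sqrt5$, $P_3=\infty$, and let $\Omega$ be the maximal algebraic extension of $\bar\QQ(t)$ which is unramified outside these points. The set $\{P_1,P_2,P_3\}$ is stable under $\Gal(\bar\QQ/\QQ)$ and under $t\mapsto-t$, so $\Omega$ is Galois over $\QQ(t^2)$. Put
$$\Pi^\geo:=\Gal(\Omega/\bar\QQ(t)),\qquad\Pi:=\Gal(\Omega/\QQ(t)),\qquad\Pi':=\Gal(\Omega/\QQ(t^2)).$$
By Riemann's existence theorem, $\Pi^\geo$ is the profinite group on generators $\gamma_1,\gamma_2,\gamma_3$ with the single relation $\gamma_1\gamma_2\gamma_3=1$, where $\gamma_i$ is a distinguished inertia generator at $P_i$.

We also use the branch cycle argument, see \cite[Chap.~I]{MM} or \cite{Vo}. It says that if $\sigma\in\Pi'$ moves $P_i$ to $P_j$ and acts on the roots of unity with exponent $m\in\hat\ZZ^\times$, then $\sigma\gamma_i\sigma^{-1}$ is conjugate to $\gamma_j^m$ in $\Pi^\geo$. The next proposition is the usual rigidity criterion in our situation.

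\begin{prop}\label{propdescent}
Let $(D_1,D_2,D_3)$ be a rigid triple of classes of elements of orders $5,5,2$ in a finite group $\Delta$ with trivial center. Assume that the $D_i$ satisfy the relations \eqref{eqpowers}. Then every continuous surjection $\rho:\Pi^\geo\to\Delta$ with $\rho(\gamma_i)\in D_i$ extends uniquely to a continuous homomorphism $\Pi\to\Delta$.
\end{prop}

\begin{proof}
Let $\sigma\in\Pi$, with exponent $m$. It fixes $\sqrt5$ if and only if $m\equiv\pm1\bmod5$. By the branch cycle argument and \eqref{eqpowers}, we get $\rho(\sigma\gamma_i\sigma^{-1})\in D_i$ for $i=1,2,3$. By rigidity, there is a unique $g_\sigma\in\Delta$ with
$$\rho(\sigma\gamma\sigma^{-1})=g_\sigma\,\rho(\gamma)\,g_\sigma^{-1}\quad\text{for all }\gamma\in\Pi^\geo.$$
By uniqueness, $\sigma\mapsto g_\sigma$ is a homomorphism, and it is the only extension of $\rho$. It is continuous, since $g_\sigma$ is determined by the three elements $\rho(\sigma\gamma_i\sigma^{-1})$.
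\end{proof}

\begin{thm}\label{thmreal}
There is a regular Galois extension $N/\QQ(t)$ with group $G_2(p^2)$ which is ramified exactly at $\sqrt5,\,-\sqrt5,\,\infty$, with indices $5,5,2$.
\end{thm}

\begin{proof}
By Thm.~\ref{thmrigid}, there is a surjection $\rho:\Pi^\geo\to\Gamma$ with $\rho(\gamma_i)\in C_i$. By Prop.~\ref{propdescent}, it extends to $\Pi$. Let $N$ be the fixed field of the kernel of the extension. It is regular, because $\Pi^\geo$ and $\Pi$ have the same image.
\end{proof}

Following Matzat, a regular realization $N/\QQ(t)$ of $\Gamma$ is a \emph{GAR-realization} if two conditions hold:
\begin{enumerate}
\item[(A)] The action of $\Gamma=\Inn(\Gamma)$ on $N$ extends to a faithful action of $\Aut(\Gamma)$.
\item[(R)] Every field $R\supseteq N^{\Aut(\Gamma)}$ which is regular over $\QQ$ and satisfies $\bar\QQ R=\bar\QQ(t)$ is a rational function field over $\QQ$.
\end{enumerate}
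If a non-abelian simple group has a GAR-realization over $\QQ$, then every finite embedding problem over $\QQ$ whose kernel is a direct power of this group has a proper solution \cite[Sect.~IV.3]{MM}. So Thm.~II follows from the next result.

\begin{cor}\label{corgar}
The extension $N/\QQ(t)$ is a GAR-realization, and $N/\QQ(t^2)$ is Galois with group $\Aut(\Gamma)$.
\end{cor}

\begin{proof}
One has $\Aut(\Gamma)=\Gamma\rtimes\langle\phi\rangle$, where $\phi$ is the field automorphism of order $2$. It is induced by the $p$-Frobenius map, which raises the elements of $T$ to the $p$-th power. So $\phi$ interchanges $C_1\cap\Gamma$ and $C_2\cap\Gamma$.

Choose $\sigma_0\in\Pi'$ which acts trivially on $\bar\QQ$ and sends $t$ to $-t$. It interchanges $P_1$ and $P_2$. Hence the surjection $\gamma\mapsto\phi(\rho(\sigma_0\gamma\sigma_0^{-1}))$ maps $\gamma_i$ into $C_i$. By rigidity, it is conjugate to $\rho$.

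Together with Prop.~\ref{propdescent}, this shows that for every $\sigma\in\Pi'$ there is a unique $\alpha_\sigma\in\Aut(\Gamma)$ with $\rho(\sigma\gamma\sigma^{-1})=\alpha_\sigma(\rho(\gamma))$ for all $\gamma\in\Pi^\geo$. Moreover, $\alpha_\sigma$ is inner if and only if $\sigma\in\Pi$. So $\sigma\mapsto\alpha_\sigma$ is a surjection $\Pi'\to\Aut(\Gamma)$ whose kernel has fixed field $N$. This proves (A) and the last claim.

A field $R$ as in (R) has genus zero and is a quadratic extension of $\QQ(t^2)$ ramified at $t^2=0$. It therefore has a place of degree one, and so it is rational.
\end{proof}

\subsection{The $p$-adic tower.}

Let $\OO=\ZZ_p[\sqrt5]$ and $\Gamma_n:=G_2(\OO/p^n)$, so that $\Gamma_1=\Gamma$. The kernel of the surjection $\Gamma_{n+1}\to\Gamma_n$ is the Lie algebra $\g$ of $G_2$ over $\FF_{p^2}$, with the adjoint action of $\Gamma$.

By the theorems of Burnside and Nakayama, $\Gamma_n$ spans the full algebra of $7\times7$ matrices. So a central element of $\Gamma_n$ is a scalar. It preserves a quadratic and a trilinear form, both non-zero modulo $p$, and is therefore trivial.

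By the theorem of Schur and Zassenhaus, the elements of order $5,5,2$ of $\Gamma_n$ which reduce into $C_1,C_2,C_3$ form single conjugacy classes $C_{1,n},C_{2,n},C_{3,n}$. These classes satisfy \eqref{eqpowers}.

\begin{lem}\label{lemlift}
For every $n\geq1$, the triple $(C_{1,n},C_{2,n},C_{3,n})$ is rigid. Every generating triple with product one in these classes lifts to such a triple in $\Gamma_{n+1}$.
\end{lem}

\begin{proof}
We first show that a subgroup $\Delta\leq\Gamma_{n+1}$ which surjects onto $\Gamma_n$ is the whole group. The argument is Serre's for $\SL_2$ \cite[Chap.~IV]{Se}. For $c\in\OO$, the group $\Delta$ contains a lift $1+p^{n-1}ce+p^nY$ of a long root element. Since $e^2=0$ and $p\geq5$, the $p$-th power of this lift is $1+p^nce$ modulo $p^{n+1}$. So $\Delta\cap\g$ contains the line $\FF_{p^2}e$ and all its $\Gamma$-conjugates. These lines span $\g$, by irreducibility.

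Now let $(x,y,z)$ be a generating triple with product one in the classes $C_{i,n}$. Choose lifts $\tilde x,\tilde y,\tilde z\in\Gamma_{n+1}$ of the same orders. All other such lifts are of the form $u\tilde x,\,v\tilde y,\,w\tilde z$ with
$$(u,v,w)\in(1-x)\g\oplus(1-y)\g\oplus(1-z)\g.$$
This space has dimension $10+10+8=28$. The product of these lifts differs from $\tilde x\tilde y\tilde z\in\g$ by $u+xv+xyw$.

A linear form on $\g$ which vanishes on all elements $u+xv+xyw$ is invariant under $x$ and $y$, hence zero. So the map $(u,v,w)\mapsto u+xv+xyw$ is onto $\g$, and its kernel has dimension $14$. Thus there are exactly $|\g|$ lifted triples with product one. They generate $\Gamma_{n+1}$ by the first paragraph. The group $\g$ acts freely on them by conjugation, since $\Gamma_{n+1}$ has trivial center, and so it acts transitively. The lemma follows by induction on $n$, starting from Thm.~\ref{thmrigid}.
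\end{proof}

\begin{thm}\label{thmadic}
The group $G_2(\OO)$ is the Galois group of a regular extension of $\QQ(t)$ which contains $N$ and is unramified outside $\sqrt5,\,-\sqrt5,\,\infty$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemlift}, the map $\rho$ lifts to a compatible sequence of surjections $\rho_n:\Pi^\geo\to\Gamma_n$ with $\rho_n(\gamma_i)\in C_{i,n}$. By Prop.~\ref{propdescent}, each $\rho_n$ extends to $\Pi$, and the extensions are compatible because they are unique. Their limit is a continuous homomorphism $\Pi\to G_2(\OO)$ which is surjective on $\Pi^\geo$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} M.~Aschbacher. Chevalley groups of type $G_2$ as the group of a trilinear form. \emph{J. Algebra} 109 (1987), 193--259.

\bibitem{Ca} R.~W.~Carter. \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}. Wiley, 1985.

\bibitem{CL} M.~Conder and A.~Litterick. Further rigid triples of classes in $G_2$. arXiv:1804.06446.

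\bibitem{DL} P.~Deligne and G.~Lusztig. Representations of reductive groups over finite fields. \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{DR} M.~Dettweiler and S.~Reiter. Rigid local systems and motives of type $G_2$. \emph{Compos. Math.} 146 (2010), 929--963.

\bibitem{DM} F.~Digne and J.~Michel. \emph{Representations of Finite Groups of Lie Type}. Cambridge University Press, 1991.

\bibitem{Feit} W.~Feit. Rigidity of $\Aut(\PSL_2(p^2))$, $p\equiv\pm2 \pmod 5$, $p\neq2$. In \emph{Proceedings of the Rutgers Group Theory Year, 1983--1984}. Cambridge University Press.

\bibitem{FF} W.~Feit and P.~Fong. Rational rigidity of $G_2(p)$ for any prime $p>5$. In \emph{Proceedings of the Rutgers Group Theory Year, 1983--1984}. Cambridge University Press.

\bibitem{GLY} R.~Guralnick, F.~L\"ubeck and J.~Yu. Rational rigidity for $F_4(p)$. arXiv:1511.06871.

\bibitem{GM} R.~Guralnick and G.~Malle. Rational rigidity for $E_8(p)$. \emph{Compos. Math.} 150 (2014), 1679--1702.

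\bibitem{HS} G.~Hoyden-Siedersleben. Realisierung der Jankogruppen $J_1$ und $J_2$ als Galoisgruppen \"uber $\QQ$. \emph{J. Algebra} 97 (1985).

\bibitem{KLS} C.~Khare, M.~Larsen and G.~Savin. Functoriality and the inverse Galois problem II: groups of type $B_n$ and $G_2$. \emph{Ann. Fac. Sci. Toulouse Math.} 19 (2010), 37--70.

\bibitem{Kl} P.~B.~Kleidman. The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups. \emph{J. Algebra} 117 (1988), 30--71.

\bibitem{LLM} M.~W.~Liebeck, A.~J.~Litterick and C.~Marion. A rigid triple of conjugacy classes in $G_2$. \emph{J. Group Theory} 14 (2011).

\bibitem{MM} G.~Malle and B.~H.~Matzat. \emph{Inverse Galois Theory}. Second edition, Springer, 2018.

\bibitem{MT} G.~Malle and D.~Testerman. \emph{Linear Algebraic Groups and Finite Groups of Lie Type}. Cambridge University Press, 2011.

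\bibitem{Se} J.-P.~Serre. \emph{Abelian $\ell$-adic Representations and Elliptic Curves}. Benjamin, 1968.

\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp. \emph{Octonions, Jordan Algebras and Exceptional Groups}. Springer, 2000.

\bibitem{Th} J.~G.~Thompson. Rational rigidity of $G_2(5)$. In \emph{Proceedings of the Rutgers Group Theory Year, 1983--1984}. Cambridge University Press.

\bibitem{Vo} H.~V\"olklein. \emph{Groups as Galois Groups}. Cambridge University Press, 1996.

\bibitem{Yun} Z.~Yun. Motives with exceptional Galois groups and the inverse Galois problem. \emph{Invent. Math.} 196 (2014), 267--337.

\end{thebibliography}

\end{document}
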